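\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Op}{\operatorname{Op}^A_h}
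\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[2]{\lVert #2\rVert_{\cL^{#1}}}
\newcommand{\wn}[2]{\lVert #2\rVert_{\cL^{#1}_A}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2.}}

\title[Optimal semiclassical limit of the magnetic Hartree--Fock equation]
{The Optimal Rate in All Schatten Norms for the Semiclassical Limit of the
Magnetic Hartree--Fock Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Hartree--Fock equation with Coulomb
interaction in a static nonuniform magnetic field. For well-prepared data we
prove convergence to the magnetic Vlasov--Poisson equation at the rate
$\hbar^2$ in every semiclassical Schatten norm, the operator norm included.
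The rate is optimal for every smooth bounded field, and for smooth data the
solution has an expansion in powers of $\hbar^2$ to all orders. Chong and You
obtained the rate $\hbar$ for Schatten exponents below $3/2$, under
exponential decay in position and velocity. We require only polynomial decay
in position and the decay $e^{-\lambda\sqrt{|v|}}$ in velocity, which we show
to be the threshold for propagation of regularity. As a consequence,
exponentially decaying data are covered for all times. The rate and the
expansion appear to be new even without a magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Context}

\subsubsection*{The magnetic Vlasov--Poisson system}
Let $B=B(x)$ be a magnetic field on $\rr^3$, written as an antisymmetric
matrix. A collisionless plasma in this field is described by a function
$f\ge0$ on $\Xi=\rr^3_x\times\rr^3_v$ which solves
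\begin{equation}\label{eq:VP}
 \partial_tf+v\cdot\nabla_xf+(E_f+Bv)\cdot\nabla_vf=0,\qquad f(0)=f^{\init},
\end{equation}
where
\[
 E_f=-\nabla K*\rho_f,\qquad \rho_f=\int_{\rr^3}f\dd v,\qquad
 K(x)=\frac1{4\pi|x|}.
\]
For $B=0$, global classical solutions are due to Pfaffelmoser \cite{Pf} and
to Lions and Perthame \cite{LPe}. Rege \cite{Rege} propagated moments and
regularity in a uniform field. If the field is not uniform, differentiating
\eqref{eq:VP} produces the unbounded coefficient $(\nabla B)v$. Ben Porat,
Gagnebin, Iacobelli and Junn\'e \cite{BGIJ} absorbed it with Gaussian weights,
in two dimensions and for a screened interaction in three. Chong and You
\cite{CY} treated \eqref{eq:VP} itself. They propagated moments by the method
of Wang \cite{Wang}, which rests on Serre's compensated integrability
\cite{Serre}, and they propagated regularity with exponential weights whose
rate decreases in time.

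\subsubsection*{The magnetic Hartree--Fock equation}
Let $A$ be a vector potential for $B$, let $0<\hbar\le1$, and put
$h=2\pi\hbar$ and $\Pi=-i\hbar\nabla-A$. The quantum model is
\begin{equation}\label{eq:HF}
 i\hbar\,\partial_t\brho=[H_{\brho},\brho],\qquad
 H_{\brho}=\tfrac12\Pi^2+W_{\brho},\qquad
 W_{\brho}=V_{\brho}-h^3\sfX_{\brho},
\end{equation}
with $\brho(0)=\brho^{\init}$. For a trace-class operator $\bga$ on
$L^2(\rr^3)$, identified with its kernel, we have set
\[
 \rho_{\bga}(x)=h^3\bga(x,x),\qquad V_{\bga}=K*\rho_{\bga},\qquad
 \sfX_{\bga}(x,y)=K(x-y)\bga(x,y).
\]

\subsubsection*{Semiclassical limits}
Suppose first that $B=0$. Weak convergence of Hartree dynamics to
\eqref{eq:VP} was proved in \cite{LPa,MM}. For smooth interactions, strong
convergence and expansions in $\hbar$ are known \cite{Pu,PP,AKN,BPSS}. For the
Coulomb interaction, following Saffirio \cite{Sa}, Lafleche and Saffirio
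\cite{LS} obtained the rate $\hbar$ in the Schatten norms $\cL^p$ with
$p<3/2$, and Chong, Lafleche and Saffirio \cite{CLS} obtained it in $\cL^2$.
Two recent works reach the rate $\hbar^2$ for the Hartree equation in
$L^2$-based norms. Smith \cite{Smith} treats integrable kernels near
homogeneous states, and Hadama and Hong \cite{HH} treat small data with
kernels $\pm|x|^{-a}$, $1<a<5/3$. Neither covers the Coulomb kernel or the
exchange term. The Coulomb exchange term is expected to contribute at order
$\hbar^2$; see \cite{EESY}, and \cite{ZMB} for a formal derivation.

For nonuniform magnetic fields, semiclassical limits in weak topologies were
obtained for various models in \cite{BP,Mo,CS}. The closest work to ours is
that of Chong and You \cite[Theorem 1.7]{CY}. They compare \eqref{eq:HF} with
\eqref{eq:VP} at the rate $\hbar$ in $\cL^p$ for $p<3/2$, and at the
interpolated rate $\hbar^{p/r}$ in $\cL^r$ for $p\le r<\infty$. Their
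classical data decay like $e^{-\mu_0\jb x-\lambda_0\jb v}$, their solution has
$27$ bounded derivatives, and their hypotheses imply
$T\norm{\nabla B}_{L^\infty}\le C\lambda_0$ for the length $T$ of the time
interval.

We improve this theorem in three ways. The rate becomes $\hbar^2$, and this is
optimal. It holds for all $1\le p\le\infty$. Finally, the decay assumption is
lowered to the threshold for propagation of regularity, which removes the
restriction on $T$ for the data of \cite{CY}. We also justify the expansion to
all orders, including the exchange correction. There is no smallness
assumption on $f^{\init}$ or $B$.

\bigskip
\noindent Here is the plan of the paper.
\begin{itemize}
\item The rest of this section contains the notation and the statements.
\item Section~\ref{sec:classical} treats the classical equation.
\item Section~\ref{sec:operators} proves Schatten bounds for the quantization
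and for the direct and exchange terms.
\item Section~\ref{sec:limit} proves a stability estimate for \eqref{eq:HF}
and deduces the semiclassical limit.
\item Section~\ref{sec:expansion} proves the expansion and the optimality of
the rate.
\item Appendix~\ref{app:calculus} writes \eqref{eq:HF} as an equation for
symbols and expands it in $\hbar$. Appendices~\ref{app:HF} and \ref{app:VP}
contain the facts we need about the two Cauchy problems.
\end{itemize}

\subsection{Function spaces and quantization}
Our assumptions on the field are the following, with $m$ specified in each
statement.
\begin{enumerate}
\item[(H1)] $B\in C^m_b(\rr^3)$, that is, its derivatives up to order $m$ are
continuous and bounded.
\item[(H2)] $A\in W^{1,\infty}_{\mathrm{loc}}(\rr^3;\rr^3)$ and
$B_{jk}=\partial_jA_k-\partial_kA_j$.
\end{enumerate}
We measure the inhomogeneity of $B$ by
\[
 b:=\sup\big\{|(\xi\cdot\nabla B)(x)\,w|^{1/2}:\ x\in\rr^3,\ |\xi|=|w|=1\big\}.
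\]
For $\lambda>0$, let $\cG^m_\lambda$ be the space of $g\in C^m(\Xi)$ with
\[
 \norm g_{\cG^m_\lambda}:=\max_{|\alpha|\le m}\,\sup_{\Xi}\,
 \jb x^4e^{\lambda\jb v^{1/2}}|\partial^\alpha_{x,v}g|<\infty,
 \qquad \jb x=\sqrt{1+|x|^2},
\]
and let $\cG=\bigcap_{m,\lambda}\cG^m_\lambda$. A \emph{strong solution} of
\eqref{eq:VP} on $[0,T]$ is a $C^1$ solution such that
$|f|+|\nabla_{x,v}f|\le C\jb x^{-4}\jb v^{-4}$.

The semiclassical Schatten norms and their weighted versions are
\[
 \sn p\bga=h^{3/p}\big(\Tr|\bga|^p\big)^{1/p},\qquad
 \wn p\bga=\sn p{\sfm\bga\sfm},\qquad \sfm:=1+\Pi^2,
\]
where $\cL^\infty$ carries the operator norm. Thus
$\cL^p_A=\sfm^{-1}\cL^p\sfm^{-1}$ corresponds to the classical weight
$\jb v^4$. We will use that
\begin{equation}\label{eq:inclusion}
 \sn r\bga\le h^{3/r-3/p}\sn p\bga\qquad\text{for }p\le r.
\end{equation}
A \emph{finite-energy solution} of \eqref{eq:HF} is a self-adjoint
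$\brho\in C([0,T];\cL^1)$ which satisfies Duhamel's formula and for which
$\sfm^{1/2}\brho(t)\sfm^{1/2}$ is bounded in $\cL^1$ on $[0,T]$. This bound
may depend on $\hbar$. Every positive trace-class datum of finite kinetic
energy gives such a solution for all $T$ \cite[Appendix B]{CY}.

It is convenient to describe the magnetic Weyl quantization
\cite{MP,IMP} in the variable dual to $v$. For $F=F(q,\eta)$, let $\sfO(F)$
be the operator with kernel
\begin{equation}\label{eq:O}
 \sfO(F)(x,y)=h^{-3}e^{\frac i\hbar\Gamma(x,y)}
 F\Big(\frac{x+y}2,\frac{x-y}\hbar\Big),\qquad \Gamma(x,y)=\int_{[y,x]}A.
\end{equation}
The quantization of a function $g$ on $\Xi$ is
\[
 \Op(g):=\sfO(\check g),\qquad
 \check g(q,\eta):=\int_{\rr^3}e^{iv\cdot\eta}g(q,v)\dd v.
\]
This is the operator $\brho^A_g$ of \cite{CY}. It is self-adjoint exactly when
$g$ is real, its density is $\rho_g$, and $\sn2{\Op(g)}=\norm g_{L^2}$. Let
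$\Sigma^s$ be the space of $F\in C^s(\rr^6)$ with
\[
 |F|_s:=\max_{k+|\alpha|\le s}\,\sup_{q,\eta}\,
 \jb q^4\jb\eta^k|\partial^\alpha_{q,\eta}F|<\infty.
\]
Integration by parts in $v$ gives
\begin{equation}\label{eq:GtoSigma}
 |\check g|_s\le C_{s,\lambda}\norm g_{\cG^s_\lambda}.
\end{equation}
Finally, the magnetic Poisson bracket and the exchange symbol are
\[
 \{g,g'\}_B=\nabla_xg\cdot\nabla_vg'-\nabla_vg\cdot\nabla_xg'
 +\nabla_vg\cdot B\nabla_vg',\qquad
 \cX g(x,v)=\int_{\rr^3}\frac{g(x,w)}{|v-w|^2}\dd w.
\]

\subsection{Main results}
We begin with the classical equation.

\begin{theorem}[Propagation of regularity]\label{thm:regularity}
Assume \textup{(H1)} with $m\ge1$. Let $T>0$, let
$0\le f^{\init}\in\cG^m_\lambda$, and let $0<\lambda'<\lambda-mbT$. Then
\eqref{eq:VP} has a unique strong solution on $[0,T]$, and
\[
 \sup_{0\le t\le T}\norm{f(t)}_{\cG^m_{\lambda'}}\le C,
\]
where $C$ depends only on $m,T,\lambda,\lambda',B$ and
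$\norm{f^{\init}}_{\cG^m_\lambda}$.
\end{theorem}

In particular, data whose derivatives are $O(\jb x^{-4}e^{-c\jb v^a})$ with
$c>0$ and $a>1/2$ stay regular for all times. The next statement shows that
the exponent $1/2$ is sharp, and that for $m=1$ so is the time $\lambda/b$.
It gives a rigorous nonlinear version of the heuristic in
\cite[Remark 1.6]{CY}.

\begin{proposition}[Loss of regularity]\label{prop:loss}
There is a magnetic field $B\in C^\infty_b$ with $b=1$ and the following
property. Let $f^{\init}=\chi(|x|)\psi(|v|)\ge0$, where $\chi(0)=1$ and
$\chi=0$ on $[1,\infty)$. If \eqref{eq:VP} has a strong solution on $[0,T]$,
then $\psi(R)=O(e^{-T\sqrt R})$ as $R\to\infty$.
\end{proposition}

Our main result is the following.

\begin{theorem}[Semiclassical limit]\label{thm:main}
Assume \textup{(H1)--(H2)} with $m=16$. Let $T>0$, and let $f$ be the strong
solution of \eqref{eq:VP} with datum $0\le f^{\init}\in\cG^{16}_\lambda$,
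where $\lambda>16\,bT$. Let $\brho$ be a finite-energy solution of
\eqref{eq:HF}, and set
\[
 \bga(t)=\brho(t)-\Op(f(t)),\qquad \bga^{\init}=\bga(0).
\]
The following holds for $0\le t\le T$ and $0<\hbar\le1$.
\begin{enumerate}
\item[(i)] For $1\le p<3/2$,
\[
 \sn p{\bga(t)}\le\sn p{\bga^{\init}}+C\big(\sn1{\bga^{\init}}+\hbar^2\big).
\]
\item[(ii)] If $\brho^{\init}\in\cL^1_A$ and $\wn\infty{\brho^{\init}}\le L$,
then for $3/2\le p\le\infty$,
\[
 \sn p{\bga(t)}\le C_L\big(\wn p{\bga^{\init}}+\sn1{\bga^{\init}}+\hbar^2\big).
\]
There is $\eps_L>0$ such that, when $\hbar+\sn1{\bga^{\init}}\le\eps_L$, the
same bound holds for $\wn p{\bga(t)}$ and for
$\norm{\rho_{\brho(t)}-\rho_{f(t)}}_{L^p}$.
\end{enumerate}
The constants depend only on $p,T,\lambda,B$,
$\norm{f^{\init}}_{\cG^{16}_\lambda}$ and, where indicated, $L$. In
particular they do not depend on $\hbar$ or on the gauge.
\end{theorem}

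\begin{remark}[Comparison with \cite{CY}]
The classical data of \cite[Theorem 1.7]{CY} lie in $\cG^{16}_\lambda$ for
every $\lambda$. Hence part (i) applies under the hypotheses of that theorem,
for every $T$, and its constant does not depend on the quantum state.
Interpolating (i) with the operator norm, as in \cite{CY}, turns the rate
$\hbar^{p/r}$ into $\hbar^{2p/r}$. Part (ii) avoids this loss, at the price of
velocity weights on the data. The $\cL^p$ bound displayed in \cite{CY} does
not contain $\sn1{\bga^{\init}}$. Its proof, like ours, inserts the trace-norm
estimate into the $\cL^p$ estimate, and we keep the resulting term. We have
not optimized the number $16$.
\end{remark}

For smooth data the error can be described to any order.

\begin{theorem}[Expansion to all orders]\label{thm:expansion}
Assume \textup{(H1)--(H2)} for every $m$, and let $T>0$ and $N\ge0$. Let
$f^{\init}_0,\dots,f^{\init}_N\in\cG$ be real, with $f^{\init}_0\ge0$. There
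are real $f_0,\dots,f_N\in C([0,T];\cG)$, independent of $\hbar$ and with
these initial values, such that the conclusions of Theorem~\ref{thm:main}
hold with $f$ replaced by $\sum_{n=0}^N\hbar^{2n}f_n$ and $\hbar^2$ replaced
by $\hbar^{2N+2}$. The constants now depend on $N$ and on the $f^{\init}_n$.
The function $f=f_0$ solves \eqref{eq:VP}, and
\begin{equation}\label{eq:f1}
 \partial_tf_1+v\cdot\nabla_xf_1+(E_f+Bv)\cdot\nabla_vf_1
 +E_{f_1}\cdot\nabla_vf=\cV_1(f),
\end{equation}
where
\begin{equation}\label{eq:V1}
\begin{aligned}
 \cV_1(f)={}&\frac1{24}\sum_{j,k,l}
 \big(\partial_{x_k}\partial_{x_l}(E_f+Bv)_j\big)\,
 \partial_{v_j}\partial_{v_k}\partial_{v_l}f\\
 &+\frac1{12}\sum_{j,k,l}(\partial_{x_l}B_{jk})\,
 \partial_{v_k}\partial_{v_l}(\nabla_xf-B\nabla_vf)_j-\{\cX f,f\}_B.
\end{aligned}
\end{equation}
\end{theorem}

The last term in \eqref{eq:V1} is the exchange correction. It allows us to
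show, for every smooth field, that no preparation of the quantum data gives a
rate better than $\hbar^2$.

\begin{corollary}[Optimality]\label{cor:optimal}
Assume \textup{(H1)--(H2)} for every $m$, and let $T>0$. Let
$f^{\init}=a^2$ with $a\in\cG$ real, and put
$D_p=\sup_{0\le t\le T}\sn p{\brho(t)-\Op(f(t))}$.
\begin{enumerate}
\item[(i)] The positive datum $\brho^{\init}=\Op(a)^2$ satisfies
$h^3\Tr\brho^{\init}=\norm{f^{\init}}_{L^1}$, and its solution satisfies
$D_p\le C\hbar^2$ for all $1\le p\le\infty$.
\item[(ii)] Let $a=\phi(x)e^{-|v|^2/4}$, where $\phi\ne0$ is a real Schwartz
function. There is $c>0$ such that, for all small $\hbar$, every
finite-energy solution satisfies $D_1\ge c\hbar^2$. For each
$1\le p\le\infty$, the solution in \textup{(i)} satisfies $D_p\ge c\hbar^2$
for all small $\hbar$.
\end{enumerate}
\end{corollary}

\begin{remark}
The rate $\hbar$ was expected to be optimal in \cite{CLS}. The data considered
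there are built by Wick quantization, which already introduces an error of
order $\hbar$ at time zero.
\end{remark}

\begin{remark}[On the proofs]
We follow the weak--strong strategy of \cite{LS,CY}, with three further
ingredients. The first is that the symbol form of \eqref{eq:HF} is even in
$\hbar$. This is familiar for the Wigner equation and for its
gauge-invariant version \cite{SJV,Lein}; we prove it, with remainder bounds,
in the presence of the Coulomb exchange term. The second is a set of exchange
estimates which are linear in the error and require no regularity of it. The
third is a bootstrap in $\cL^\infty_A$, which closes because $[\sfm,V]$
involves only $\nabla V$ and $\Delta V$. Weighted Schatten norms were used for
the nonmagnetic equations in \cite{La,CLS2}. In Theorem~\ref{thm:regularity}
we weight position and velocity variations differently, in the spirit of
Iacobelli \cite{Ia}.
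\end{remark}

\section{Propagation of Regularity}\label{sec:classical}

Here we prove Theorem~\ref{thm:regularity} and Proposition~\ref{prop:loss},
and we solve the linearized equation. We use the following result of Chong and
You. The dependence of the constant can be read off from their proof.

\begin{proposition}[{\cite[Theorem 1.3 and Lemma 2.5]{CY}}]\label{prop:moments}
Let $B\in C_b^\infty$, and let $f\ge0$ be a smooth compactly supported
solution of \eqref{eq:VP} on $[0,T]$. Then
$\sup_{t\le T}\norm{E_f(t)}_{L^\infty}$ is bounded in terms of upper bounds
for $T$, $\norm B_{L^\infty}$, $\norm{f^{\init}}_{L^\infty}$ and
$\norm{\jb v^7f^{\init}}_{L^1}$.
\end{proposition}

\subsection{Estimates for the characteristic flow}
Given a field $E$, let $s\mapsto Z_{s,t}(z)=(X(s),V(s))$ be the solution of
\[
 \dot X=V,\qquad \dot V=E(s,X)+B(X)V,\qquad Z_{t,t}(z)=z=(x,v).
\]
Set $\Theta_0=1$, $\Theta_1(t)=\exp\int_0^t\norm{\nabla E}_{L^\infty}$, and
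$\Theta_k(t)=1+\int_0^t\norm{\nabla^kE}_{L^\infty}$ for $k\ge2$.

\begin{lemma}\label{lem:flow}
Let $m\ge1$, $B\in C^m_b$ and $E\in C([0,T];C^m_b)$. Let $0\le k\le m$ and
$0<\lambda'<\lambda-kbT$. Then for $0\le s\le t\le T$,
\[
 \norm{g\circ Z_{s,t}}_{\cG^k_{\lambda'}}\le C\,\Theta_k(t)\norm g_{\cG^k_\lambda}.
\]
The constant depends on $E$ only through its norm in
$L^\infty([0,T];W^{\max(k-1,0),\infty})$.
\end{lemma}

\begin{proof}
Since $V\cdot BV=0$, we have $\big||V(s)|-|v|\big|\le C$ and
$|X(s)-x|\le C\jb v$. Therefore
\begin{equation}\label{eq:weights}
 \jb{X(s)}^{-4}e^{-\lambda\jb{V(s)}^{1/2}}
 \le C\jb v^4\jb x^{-4}e^{-\lambda\jb v^{1/2}},
\end{equation}
which settles the case $k=0$. The variational system along the characteristic
is
\[
 \dot\xi=w,\qquad \dot w=\xi\cdot\nabla E+(\xi\cdot\nabla B)V+Bw.
\]
Put $\omega=1+b\jb v^{1/2}$ and $e=\omega^2|\xi|^2+|w|^2$. Using
$b^2|V|\le\omega^2+C$, $w\cdot Bw=0$ and $2\omega|\xi||w|\le e$, we get
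\[
 |\dot e|\le2|\xi||w|\big(2\omega^2+C+\norm{\nabla E}_{L^\infty}\big)
 \le\big(2\omega+C+\norm{\nabla E}_{L^\infty}\big)e.
\]
The fundamental matrix of the system thus satisfies
\begin{equation}\label{eq:resolvent}
 |\mathcal R(s,s')|\le C\jb v^{1/2}\,\Theta_1(t)\,e^{b|s-s'|\jb v^{1/2}},
 \qquad 0\le s,s'\le t.
\end{equation}
We claim that for $|\alpha|=k\ge1$ and some $n_k$,
\begin{equation}\label{eq:DZ}
 |\partial_z^\alpha Z_{s,t}|\le C\,\Theta_k(t)\jb v^{n_k}e^{kb(t-s)\jb v^{1/2}}.
\end{equation}
For $k=1$ this is \eqref{eq:resolvent}. Let $k\ge2$, so that $\Theta_j\le C$
for $j<k$. Write $\mathbf F=(v,E+Bv)$. The function
$\partial^\alpha Z_{s,t}$ vanishes at $s=t$ and solves the variational system
with a source which is a sum of terms
\[
 D^j\mathbf F(s,Z_{s,t})[\partial^{\alpha_1}Z_{s,t},\dots,\partial^{\alpha_j}Z_{s,t}],
 \qquad 2\le j\le k,\quad \alpha_i\ne0,\quad \textstyle\sum_i\alpha_i=\alpha.
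\]
Here $|D^j\mathbf F|\le C\jb v+\norm{\nabla^jE}_{L^\infty}$. By induction the
source is bounded by a power of $\jb v$ times
$C(1+\norm{\nabla^kE(s)}_{L^\infty})e^{kb(t-s)\jb v^{1/2}}$. Duhamel's formula
and \eqref{eq:resolvent} give \eqref{eq:DZ}.

By the chain rule, \eqref{eq:weights} and \eqref{eq:DZ}, the derivatives of
$g\circ Z_{s,t}$ of order at most $k$ are bounded by a power of $\jb v$ times
\[
 C\,\Theta_k(t)\norm g_{\cG^k_\lambda}\jb x^{-4}e^{-(\lambda-kbT)\jb v^{1/2}}.
\]
The power is absorbed because $\lambda'<\lambda-kbT$.
\end{proof}

\subsection{Proof of propagation of regularity}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
We prove the bound for smooth $B$ and smooth compactly supported solutions.
The passage to general data and the uniqueness are in Appendix~\ref{app:VP}.
Since $\nabla K\in L^1+L^\infty$,
\begin{equation}\label{eq:field}
 \norm{E_g}_{W^{k,\infty}}\le C\norm{\rho_g}_{W^{k,1}\cap W^{k,\infty}}
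 \le C\norm g_{\cG^k_{\lambda'}}.
\end{equation}
We apply Lemma~\ref{lem:flow} to $f(t)=f^{\init}\circ Z_{0,t}$ with $E=E_f$,
which is bounded by Proposition~\ref{prop:moments}. The case $k=0$ bounds
$\rho_f$ in $L^1\cap L^\infty$. The case $k=1$ gives
$\norm{\nabla\rho_f(t)}_{L^\infty}\le C\Theta_1(t)$. The classical logarithmic
estimate for the Poisson equation \cite{Rein} then yields
\[
 \norm{\nabla E(t)}_{L^\infty}\le C\log\big(2+\norm{\nabla\rho_f(t)}_{L^\infty}\big)
 \le C+C\int_0^t\norm{\nabla E(s)}_{L^\infty}\dd s.
\]
Hence $\nabla E$ is bounded, by Gr\"onwall's lemma. Let $2\le k\le m$ and
suppose that $E$ is bounded in $W^{k-1,\infty}$. Lemma~\ref{lem:flow} and
\eqref{eq:field} give $\norm{\nabla^kE(t)}_{L^\infty}\le C\Theta_k(t)$, so
Gr\"onwall's lemma bounds $\nabla^kE$ too. Thus $\Theta_m(T)\le C$, and
Lemma~\ref{lem:flow} with $k=m$ concludes.
\end{proof}

If $B\in C_b^\infty$ and $f^{\init}\in\cG$, then $f$ is bounded in every
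$\cG^m_\lambda$ on every $[0,T]$. By the equation so is $\partial_tf$, and
therefore $f\in C([0,T];\cG)$.

\begin{lemma}[The linearized equation]\label{lem:linearized}
In this situation, let $g^{\init}\in\cG$ and $S\in C([0,T];\cG)$ be real.
There is a unique real $g\in C([0,T];\cG)$ with $g(0)=g^{\init}$ and
\[
 \partial_tg+v\cdot\nabla_xg+(E_f+Bv)\cdot\nabla_vg+E_g\cdot\nabla_vf=S.
\]
\end{lemma}

\begin{proof}
For a field $u\in L^\infty([0,T];W^{k,\infty})$ put
\[
 g[u](t)=g^{\init}\circ Z_{0,t}+\int_0^t(S-u\cdot\nabla_vf)(s)\circ Z_{s,t}\dd s.
\]
By Lemma~\ref{lem:flow} and \eqref{eq:field}, the affine map
$u\mapsto E_{g[u]}$ acts on this space. The $W^{k,\infty}$ norm of its linear
part at time $t$ is at most $C_k\int_0^t\norm{u(s)}_{W^{k,\infty}}\dd s$.
Picard iteration gives a unique fixed point, which is the same for all $k$.
By Lemma~\ref{lem:flow} and the equation, $g=g[u]$ and $\partial_tg$ are
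bounded in every $\cG^m_\lambda$.
\end{proof}

\subsection{Proof of loss of regularity}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Choose an odd $\beta\in C_c^\infty(\rr)$ with $|\beta'|\le1$ and $\beta(y)=y$
on $[-1,1]$. Let $B_{21}=-B_{12}=\beta(x_2)$, and let the other entries
vanish. This two-form is closed and $b=1$. The characteristics satisfy
\[
 \dot V_1=E_1-\beta(X_2)V_2,\qquad \dot V_2=E_2+\beta(X_2)V_1.
\]
Let $f$ be a strong solution. Then $E=E_f$ is bounded and Lipschitz in $x$. By
the uniqueness proved in Appendix~\ref{app:VP}, $f$ is invariant under
$(x_2,v_2)\mapsto(-x_2,-v_2)$. Hence $|E_2|\le C|x_2|$, and the flow preserves
the set $\{x_2=v_2=0\}$. The derivative of $V_1+\int_0^{X_2}\beta$ is $E_1$,
so $V_1$ varies by at most $C$ along any characteristic.

For large $R$, let $z=Z_{T,0}(0,Re_1)$. Let $z_\delta$ be the point $z$
shifted by $\delta\ge0$ in the direction $x_2$, and let $y_\delta(s)$ be the
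$x_2$-coordinate of $Z_{T-s,T}(z_\delta)$. Then $y_\delta(0)=\delta$,
$y_\delta'(0)=0$, and
\[
 y_\delta''\ge(R-C)\,y_\delta\qquad\text{as long as }0\le y_\delta\le1.
\]
Since $y_0=0$, by continuity there is $\delta\in(0,1]$ with
$\max_{[0,T]}y_\delta=1$. For this $\delta$ the function $y_\delta$ is
increasing, and
\[
 1=y_\delta(T)\ge\delta\cosh\big(T\sqrt{R-C}\big).
\]
Thus $f(T,z_\delta)=0$, whereas $f(T,z)=\psi(R)$. It follows that
$\psi(R)\le\delta\norm{\nabla_xf(T)}_{L^\infty}\le Ce^{-T\sqrt R}$.
\end{proof}

\section{Schatten Estimates for the Magnetic Weyl Quantization}\label{sec:operators}

From now on $B\in C^{16}_b$. Two potentials satisfying (H2) differ by a
gradient $\nabla\varphi$. Conjugation by $e^{i\varphi/\hbar}$ intertwines the
corresponding operators $\Pi$, $\sfm$, $\sfO(F)$ and $W_{\bga}$. We may
therefore take $A(x)=-\int_0^1sB(sx)x\dd s$, which is of class $C^{16}$. The
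operator $\sfm$ is essentially self-adjoint on $C_c^\infty$ \cite{LeSi}, so
operator identities involving it can be checked on kernels, in the sense of
distributions. Constants in this section depend only on $B$ and on the
exponents.

\subsection{Estimates for the weight and the quantization}
Let $\tau_\xi$ denote multiplication by $e^{i\xi\cdot x/\hbar}$.

\begin{lemma}\label{lem:weight}
For $2\le r\le\infty$ and $1\le p\le\infty$,
\begin{gather}
 \sn r{\varphi(x)\sfm^{-1}}\le C\norm\varphi_{L^r},\label{eq:KSS}\\
 \norm{\rho_{\bga}}_{L^1}\le\sn1\bga,\qquad
 \norm{\rho_{\bga}}_{L^p}\le C\wn p\bga,\label{eq:density}\\
 \int_{\rr^3}\norm{\sfm^{-1}\tau_\xi u}_{L^2}\frac{\mathrm d\xi}{|\xi|^2}
 \le C\norm u_{L^2},\label{eq:boost}\\
 \sn\infty{\sfm^{1/2}\Pi_j\sfm^{-1}}\le C.\label{eq:elliptic}
\end{gather}
\end{lemma}

\begin{proof}
The diamagnetic inequality states that
$|\sfm^{-1}u|\le(1-\hbar^2\Delta)^{-1}|u|$; see \cite{AHS}. As
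$e^{-|x|}/|x|\in L^2(\rr^3)$, the operator $\sfm^{-1}$ has a Hermitian kernel
with
\begin{equation}\label{eq:kernel}
 \operatorname*{ess\,sup}_x\,h^3\int|\sfm^{-1}(x,y)|^2\dd y\le C.
\end{equation}
This gives \eqref{eq:KSS} for $r=2$. The case $r=\infty$ is clear, and the
others follow by interpolation. The bounds \eqref{eq:density} follow by
duality from $\int\varphi\rho_{\bga}=h^3\Tr(\varphi\bga)$, because
\[
 \sn{p'}{\sfm^{-1}\varphi\,\sfm^{-1}}\le\sn{2p'}{|\varphi|^{1/2}\sfm^{-1}}^2
 \le C\norm\varphi_{L^{p'}}.
\]
Plancherel's theorem in $\xi$ and \eqref{eq:kernel} give
\[
 \int\norm{\sfm^{-1}\tau_\xi u}_{L^2}^2\dd\xi
 =h^3\iint|\sfm^{-1}(x,y)|^2|u(y)|^2\dd x\dd y\le C\norm u_{L^2}^2.
\]
We obtain \eqref{eq:boost} by the Cauchy--Schwarz inequality on $|\xi|>1$ and
by $\sn\infty{\sfm^{-1}}\le1$ on $|\xi|\le1$. Finally
$[\Pi^2,\Pi_j]=i\hbar\sum_k(\Pi_kB_{kj}+B_{kj}\Pi_k)$, so for
$u\in C_c^\infty$,
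\[
 \sum_{j,k}\norm{\Pi_k\Pi_ju}_{L^2}^2
 =\norm{\Pi^2u}_{L^2}^2+\sum_j\langle\Pi_ju,[\Pi^2,\Pi_j]u\rangle
 \le C\norm{\sfm u}_{L^2}^2.
\]
This proves \eqref{eq:elliptic}.
\end{proof}

By Lemmas~\ref{lem:exact} and \ref{lem:symbol}, multiplying $\sfO(F)$ by
$\Pi_j$ on either side gives an operator $\sfO(G)$ with
$|G|_s\le C|F|_{s+1}$, for $s\le15$. The same is true of the operation
$\hbar^{-1}[x_j,\sfO(F)]=\sfO(\eta_jF)$. We use this count freely.

\begin{lemma}\label{lem:schatten}
For $1\le p\le\infty$ we have $\sn p{\sfO(F)}\le C|F|_6$ and
$\wn p{\sfO(F)}\le C|F|_{10}$.
\end{lemma}

\begin{proof}
The kernel \eqref{eq:O} is bounded by $h^{-3}|F|_4\jb{(x-y)/\hbar}^{-4}$, so
Schur's test gives $\sn\infty{\sfO(F)}\le C|F|_4$. Moreover
\[
 \sn2{\jb x^2\sfO(F)}^2=(2\pi)^{-3}\iint\jb{q+\tfrac\hbar2\eta}^4|F|^2\dd q\dd\eta
 \le C|F|_4^2.
\]
With \eqref{eq:KSS} this gives
$\sn1{\sfO(F)}\le\sn2{\sfm^{-1}\jb x^{-2}}\sn2{\jb x^2\sfm\,\sfO(F)}\le C|F|_6$.
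The first bound follows by interpolation. The second is the first applied to
$\sfm\,\sfO(F)\,\sfm$.
\end{proof}

\subsection{Estimates for the exchange term}

\begin{lemma}\label{lem:exchange}
For $\bga\in\cL^1$,
\begin{equation}\label{eq:X1}
 \sn1{h^3\sfX_{\bga}\sfm^{-1}}\le C\hbar^2\sn1\bga.
\end{equation}
For $\bga\in\cL^1_A$ and $1\le p\le\infty$,
\begin{gather}
 \sn\infty{h^3\sfX_{\bga}}+\sn\infty{[\sfm,h^3\sfX_{\bga}]\sfm^{-1}}
 \le C\hbar^2\wn\infty\bga,\label{eq:X2}\\
 \wn p{h^3\sfX_{\bga}\,\sfO(F)}\le C\hbar^2|F|_{12}\wn p\bga.\label{eq:X3}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier representation of $K$ gives, as a form on $L^2\cap L^\infty$,
\begin{equation}\label{eq:Xrep}
 h^3\sfX_{\bga}=\hbar^2\int_{\rr^3}\tau_\xi\,\bga\,\tau_\xi^*\,\frac{\mathrm d\xi}{|\xi|^2}.
\end{equation}
If $\bga=|u\rangle\langle w|$, the trace norm of
$\tau_\xi\bga\tau_\xi^*\sfm^{-1}$ is
$\norm u_{L^2}\norm{\sfm^{-1}\tau_\xi w}_{L^2}$. Hence \eqref{eq:X1} follows
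from \eqref{eq:boost} and the singular value decomposition.

For unit vectors $u,w$ and $0\le\theta\le1$, the spectral theorem gives
\[
 |\langle u,\tau_\xi\bga\tau_\xi^*w\rangle|
 \le\sn\infty{\sfm^\theta\bga\,\sfm^{1-\theta}}
 \norm{\sfm^{-1}\tau_{-\xi}u}_{L^2}^\theta\norm{\sfm^{-1}\tau_{-\xi}w}_{L^2}^{1-\theta}.
\]
By \eqref{eq:Xrep}, H\"older's inequality and \eqref{eq:boost},
\begin{equation}\label{eq:Xtheta}
 \sn\infty{h^3\sfX_{\bga}}\le C\hbar^2\sn\infty{\sfm^\theta\bga\,\sfm^{1-\theta}}.
\end{equation}
On kernels, $[\Pi_j,\cdot\,]$ acts as
$-i\hbar(\partial_{x_j}+\partial_{y_j})-A_j(x)+A_j(y)$. This commutes with
multiplication by $K(x-y)$. Therefore
\begin{equation}\label{eq:mX}
 [\sfm,\sfX_{\bga}]=2\sum_j\sfX_{\bga_j}\Pi_j+\sfX_{\bga'},\qquad
 \bga_j=[\Pi_j,\bga],\quad
 \bga'=\Pi^2\bga-2\sum_j\Pi_j\bga\Pi_j+\bga\Pi^2.
\end{equation}
We apply \eqref{eq:Xtheta} with $\theta=0$ to $\bga$, $\Pi_j\bga$ and
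$\Pi^2\bga$, and with $\theta=1$ to $\bga\Pi_j$ and $\bga\Pi^2$. For
$\Pi_j\bga\Pi_j$ we take $\theta=1/2$ and use \eqref{eq:elliptic}. This proves
\eqref{eq:X2}.

Let $\bmu=\sfO(F)$. For $p=\infty$, \eqref{eq:X3} follows from \eqref{eq:X2}
and Lemma~\ref{lem:schatten}. For $p=1$, write
\[
 \sfm\sfX_{\bga}\bmu\sfm=\sfX_{\bga}\,\sfm\bmu\sfm
 +2\sum_j\sfX_{\bga_j}\Pi_j\bmu\sfm+\sfX_{\bga'}\bmu\sfm,
\]
insert $\sfm^{-1}\sfm$ after each exchange operator, and apply \eqref{eq:X1}.
The operators $\bga,\bga_j,\bga'$ are bounded in $\cL^1$ by $C\wn1\bga$, and
the remaining factors are bounded in $\cL^\infty$ by $C|F|_{12}$. For general
$p$ we interpolate the linear map
$\sfm\bga\sfm\mapsto\sfm\sfX_{\bga}\bmu\sfm$ between the trace class and the
compact operators.
\end{proof}

\subsection{Estimates for the direct term}
Fix a radial $\vartheta\in C_c^\infty(\rr^3)$ of integral one, and write
$K=K_1+K_2$ with $K_2=K*\vartheta$. By Newton's theorem $K_1$ has compact
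support. Hence
\begin{equation}\label{eq:split}
 \nabla K_1\in L^1\cap L^{6/5},\qquad \int|k||\widehat K_2(k)|\dd k<\infty.
\end{equation}
The first estimate below is a magnetic version of the commutator estimate of
Lafleche and Saffirio \cite{LS}. We give a direct proof.

\begin{lemma}\label{lem:direct}
Let $\bnu=\sfO(G)$. Then
\begin{align}
 \sn p{[K*\rho,\bnu]}&\le C\hbar|G|_{11}\norm\rho_{L^1},&&1\le p<3/2,\label{eq:D1}\\
 \sn p{[K*\rho,\bnu]}&\le C\hbar|G|_{11}\big(\norm\rho_{L^1}+\norm\rho_{L^p}\big),
 &&1\le p\le\infty.\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $|G|_{11}=1$. The operators $\bnu_j=\hbar^{-1}[x_j,\bnu]$ are
then bounded in every $\cL^r_A$. Put $a_{j,s}=x_j|x|^{-1}e^{-s|x|}$ and
$c_s=|x|^{-1}e^{-s|x|}$. From
\[
 \frac1{|x|}-\frac1{|y|}=-\frac{(x-y)\cdot(x+y)}{|x||y|}\int_0^\infty e^{-s(|x|+|y|)}\dd s
\]
we obtain
\[
 \hbar^{-1}\big[|x|^{-1},\bnu\big]
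 =-\sum_j\int_0^\infty\big(a_{j,s}\,\bnu_j\,c_s+c_s\,\bnu_j\,a_{j,s}\big)\dd s.
\]
Let $p<3/2$ and $1/r=1/p-1/2$, so that $2\le r<6$. The two terms of the
integrand are estimated in the same way. By \eqref{eq:KSS},
\[
 \sn p{a_{j,s}\bnu_jc_s}\le C\norm{a_{j,s}}_{L^r}\wn\infty{\bnu_j}\norm{c_s}_{L^2}
 \le Cs^{-3/r-1/2},
\]
which is integrable on $[1,\infty)$. For $s\le1$ we use $|a_{j,s}|\le1$ and
$c_s\le|x|^{-1}\in L^2+L^\infty$, which give
\[
 \sn p{a_{j,s}\bnu_jc_s}\le C\sn r{\bnu_j\sfm}+\sn p{\bnu_j}\le C.
\]
Only Lebesgue norms of $a_{j,s}$ and $c_s$ were used. The same argument thus
gives $\sn p{[K(\cdot-z),\bnu]}\le C\hbar$ uniformly in $z$. Integrating
against $\rho(z)$ proves \eqref{eq:D1}.

Next, $\sn p{[e^{ik\cdot x},\bnu]}\le\hbar|k|\sum_j\sn p{\bnu_j}$. By
\eqref{eq:split}, $\sn p{[K_2*\rho,\bnu]}\le C\hbar\norm\rho_{L^1}$ for all
$p$. Together with \eqref{eq:D1}, this shows that
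$\rho\mapsto\hbar^{-1}[K_1*\rho,\bnu]$ is bounded from $L^1$ to $\cL^1$. It is
also bounded from $L^\infty$ to $\cL^\infty$, by Schur's test and
$\norm{\nabla K_1*\rho}_{L^\infty}\le C\norm\rho_{L^\infty}$. Interpolation
gives \eqref{eq:D2}.
\end{proof}

We collect the consequences for the full interaction.

\begin{proposition}\label{prop:interaction}
Let $\bga\in\cL^1$ and $\bmu=\sfO(F)$ be self-adjoint. For $1\le p<3/2$,
\begin{equation}\label{eq:I1}
 \hbar^{-1}\sn p{[W_{\bga},\bmu]}\le C|F|_{16}\sn1\bga.
\end{equation}
If $\bga\in\cL^1_A$, then for $3/2\le p\le\infty$,
\begin{gather}
 \hbar^{-1}\wn p{[W_{\bga},\bmu]}\le C|F|_{16}\big(\sn1\bga+\wn p\bga\big),\label{eq:I2}\\
 \hbar^{-1}\sn\infty{[\sfm,W_{\bga}]\sfm^{-1}}
 \le C\big(\sn1\bga^{1/3}\wn\infty\bga^{2/3}+\hbar\wn\infty\bga\big).\label{eq:I3}
\end{gather}
\end{proposition}

\begin{proof}
Assume $|F|_{16}=1$. The direct part of \eqref{eq:I1} follows from
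\eqref{eq:D1} and \eqref{eq:density}. For the exchange part,
\eqref{eq:inclusion} and \eqref{eq:X1} give
\[
 \sn p{[h^3\sfX_{\bga},\bmu]}
 \le2h^{3/p-3}\sn1{h^3\sfX_{\bga}\sfm^{-1}}\sn\infty{\sfm\bmu}
 \le C\hbar^{3/p-1}\sn1\bga,
\]
and $3/p-1\ge1$.

Since $-\Delta V_{\bga}=\rho_{\bga}$,
\begin{equation}\label{eq:mV}
 \hbar^{-1}[\sfm,V_{\bga}]=-2i\,\nabla V_{\bga}\cdot\Pi+\hbar\rho_{\bga}.
\end{equation}
Combining this with
$\norm{\nabla K*\rho}_{L^\infty}\le C\norm\rho_{L^1}^{1/3}\norm\rho_{L^\infty}^{2/3}$,
\eqref{eq:density} and \eqref{eq:X2}, we obtain \eqref{eq:I3}.

The exchange part of \eqref{eq:I2} follows from \eqref{eq:X3}. For the direct
part we use the identity
\begin{equation}\label{eq:conj}
 \sfm[V,\bmu]\sfm=[V,\sfm\bmu\sfm]+[\sfm,V]\bmu\sfm+\sfm\bmu[\sfm,V]
\end{equation}
with $V=V_{\bga}$. The first term on the right is controlled by \eqref{eq:D2}
and \eqref{eq:density}. The third is minus the adjoint of the second. By
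\eqref{eq:mV}, the second is $\hbar$ times a linear combination of products
$\varphi\bnu$. Here $\bnu$ is $\bmu\sfm$ or $\Pi_j\bmu\sfm$, and $\varphi$ is
$\partial_jK_2*\rho_{\bga}$, $\partial_jK_1*\rho_{\bga}$ or
$\hbar\rho_{\bga}$. The operator $\sfm\bnu$ is bounded in all the
semiclassical Schatten norms. With $r=\max(p,2)$, \eqref{eq:KSS} therefore
gives
\[
 \sn p{\varphi\bnu}\le C\min\big(\norm\varphi_{L^r},\norm\varphi_{L^\infty}\big).
\]
By \eqref{eq:split}, Young's inequality and $p\ge3/2$,
\[
 \norm{\nabla K_2*\rho_{\bga}}_{L^\infty}\le C\sn1\bga,\qquad
 \norm{\nabla K_1*\rho_{\bga}}_{L^r}\le C\norm{\rho_{\bga}}_{L^p}\le C\wn p\bga.
\]
Finally, \eqref{eq:density} and \eqref{eq:inclusion} give
$\hbar\norm{\rho_{\bga}}_{L^r}\le C\hbar^{1+3/r-3/p}\wn p\bga$, where the
exponent is at least $1/2$.
\end{proof}

\section{Semiclassical Limit: Proof of Theorem~\ref{thm:main}}\label{sec:limit}

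Appendix~\ref{app:calculus} provides an explicit map $\cQ_\hbar$ such that
\begin{equation}\label{eq:Q}
 \frac1{i\hbar}\big[H_{\sfO(F)},\sfO(F)\big]=\sfO\big(\cQ_\hbar(F)\big).
\end{equation}
We first show that every regular approximate solution is stable.

\begin{proposition}[Stability]\label{prop:stability}
Let $F(t,q,\eta)$ be $C^1$ in $t\in[0,T]$, with $\sup_t|F(t)|_{16}\le\Lambda$
and $\bmu=\sfO(F)$ self-adjoint. Let $\brho$ be a finite-energy solution of
\eqref{eq:HF}, and put
\[
 \bga=\brho-\bmu,\qquad R=\partial_tF-\cQ_\hbar(F),\qquad
 \delta=\sn1{\bga(0)}+\sup_{t\le T}|R(t)|_{10}.
\]
\begin{enumerate}
\item[(i)] For $1\le p<3/2$, we have
$\sn p{\bga(t)}\le\sn p{\bga(0)}+C\delta$ on $[0,T]$.
\item[(ii)] Let $\brho^{\init}\in\cL^1_A$ and
$\wn\infty{\brho^{\init}}\le L$. There is $\eps_0>0$ such that, if
$\hbar+\delta\le\eps_0$, then
$\wn p{\bga(t)}\le C(\wn p{\bga(0)}+\delta)$ on $[0,T]$ for
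$3/2\le p\le\infty$.
\end{enumerate}
Here $C$ depends only on $p,T,B,\Lambda$, and $\eps_0$ only on
$T,B,\Lambda,L$.
\end{proposition}

\begin{proof}
We may assume $\delta<\infty$. For fixed $\hbar$, Lemma~\ref{lem:symbol} shows
that $\partial_tF=\cQ_\hbar(F)+R$ is bounded in $\Sigma^{10}$. So $\bmu$ is
Lipschitz with values in $\cL^1_A$. By \eqref{eq:Q}, in Duhamel's form,
\begin{equation}\label{eq:error}
 i\hbar\,\partial_t\bga=[H_{\brho},\bga]+[W_{\bga},\bmu]-i\hbar\,\sfO(R).
\end{equation}

\step1{Unweighted estimates}
Let $p<3/2$. Lemma~\ref{lem:duhamel}, Lemma~\ref{lem:schatten} and
\eqref{eq:I1} give
\[
 \sn p{\bga(t)}\le\sn p{\bga(0)}+C\int_0^t\big(\sn1{\bga(s)}+\delta\big)\dd s.
\]
For $p=1$, Gr\"onwall's lemma yields $\sn1{\bga(t)}\le C\delta$. Inserting
this bound proves (i).

\step2{Weighted estimates}
Let $I\subset[0,T]$ be the interval of Lemma~\ref{lem:persistence}, on which
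$\brho$ is continuous in $\cL^1_A$. Put $\widetilde\bga=\sfm\bga\sfm$ and
$\mathsf D=[\sfm,W_{\brho}]\sfm^{-1}$. The weight $\sfm$ commutes with
$\Pi^2$. Using \eqref{eq:conj} with $W_{\brho}$ and $\bga$ in place of $V$ and
$\bmu$, we deduce from \eqref{eq:error} that, on $I$,
\begin{equation}\label{eq:weightederror}
 i\hbar\,\partial_t\widetilde\bga=[H_{\brho},\widetilde\bga]
 +\mathsf D\widetilde\bga-\widetilde\bga\mathsf D^*
 +\sfm[W_{\bga},\bmu]\sfm-i\hbar\,\sfm\,\sfO(R)\,\sfm.
\end{equation}
Let $N_p(t)=\wn p{\bga(t)}$, which is continuous on $I$. We apply
\eqref{eq:I3} to $\bmu$ and to $\bga$ separately and use Step 1. This gives
\begin{equation}\label{eq:Dbound}
 \hbar^{-1}\sn\infty{\mathsf D}\le C(1+J),\qquad
 J:=\delta^{1/3}N_\infty^{2/3}+\hbar N_\infty.
\end{equation}
By Lemma~\ref{lem:duhamel} and \eqref{eq:I2}, for $3/2\le p\le\infty$,
\[
 N_p(t)\le N_p(0)+C\delta+C\int_0^t(1+J(s))N_p(s)\dd s.
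\]
Hence there is $C_p\ge1$ such that
\begin{equation}\label{eq:conditional}
 N_p(t)\le C_p\big(N_p(0)+\delta\big)\qquad\text{if }J\le1\text{ on }[0,t].
\end{equation}

\step3{Closing the bootstrap}
We have $N_\infty(0)\le L+C\Lambda$. Set $L_1=C_\infty(L+C\Lambda+1)$, and
choose $\eps_0\le1$ such that $\eps_0^{1/3}L_1^{2/3}+\eps_0L_1\le1/2$. Then
$J(0)\le1/2$. If $J\le1$ on $[0,t]$, then \eqref{eq:conditional} gives
$N_\infty\le L_1$ there, and so $J\le1/2$. By continuity $J\le1/2$ on $I$, and
\eqref{eq:conditional} holds on $I$.

The operator $\sfm\brho\sfm$ solves \eqref{eq:weightederror} without the last
two terms. By \eqref{eq:Dbound} and Gr\"onwall's lemma,
$\wn1{\brho(t)}\le e^{Ct}\wn1{\brho^{\init}}$ on $I$.
Lemma~\ref{lem:persistence} now gives $I=[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F=\check f$. By Theorem~\ref{thm:regularity} and \eqref{eq:GtoSigma},
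$\sup_t|F|_{16}\le C$. Equation \eqref{eq:VP} reads $\partial_tf=\cV_0(f)$ in
the notation of Proposition~\ref{prop:consistency}, so that proposition gives
$\sup_t|R|_{10}\le C\hbar^2$. Part (i) follows from
Proposition~\ref{prop:stability}(i).

If $\hbar+\sn1{\bga^{\init}}\le\eps_L$ with $\eps_L$ small enough, part (ii)
follows from Proposition~\ref{prop:stability}(ii), \eqref{eq:density} and
$\sn p\bga\le\wn p\bga$. Otherwise $\hbar^2+\sn1{\bga^{\init}}$ is bounded
below by a positive constant. Since \eqref{eq:HF} preserves Schatten norms,
Lemma~\ref{lem:schatten} gives
\[
 \sn p{\bga(t)}\le\sn p{\brho^{\init}}+C\le\sn p{\bga^{\init}}+2C,
\]
which implies the first bound in (ii).
\end{proof}

\section{Expansion and Optimality: Proof of Theorem~\ref{thm:expansion} and
Corollary~\ref{cor:optimal}}\label{sec:expansion}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $f_0\in C([0,T];\cG)$ solve \eqref{eq:VP}, and let $\cV_k$ be the maps of
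Proposition~\ref{prop:consistency}. Suppose that $f_0,\dots,f_{n-1}$ have been
constructed. Let $S_n$ be the coefficient of $\hbar^{2n}$ in the polynomial
\[
 \sum_{k\le n}\hbar^{2k}\,\cV_k\Big(\sum_{l<n}\hbar^{2l}f_l\Big).
\]
It is real and belongs to $C([0,T];\cG)$. Define $f_n$ by
Lemma~\ref{lem:linearized}, with source $S_n$ and datum $f_n^{\init}$. As
$S_1=\cV_1(f_0)$, we obtain \eqref{eq:f1}.

Let $g=\sum_{n\le N}\hbar^{2n}f_n$. The equation in
Lemma~\ref{lem:linearized} is the linearization of $\partial_tf=\cV_0(f)$ at
$f_0$. Hence all powers of $\hbar$ up to $\hbar^{2N}$ cancel in
$\partial_tg-\sum_{k\le N}\hbar^{2k}\cV_k(g)$. By
Proposition~\ref{prop:consistency}, $F=\check g$ satisfies $|F|_{16}\le C$ and
$|R|_{10}\le C\hbar^{2N+2}$. We conclude as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
(i) We have $h^3\Tr\Op(a)^2=\norm a_{L^2}^2$. By
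Proposition~\ref{prop:consistency}(iii) and Lemma~\ref{lem:schatten}, there is
a real $f_1^{\init}\in\cG$ such that
\begin{equation}\label{eq:prepared}
 \wn p{\Op(a)^2-\Op(a^2+\hbar^2f_1^{\init})}\le C\hbar^4,\qquad 1\le p\le\infty.
\end{equation}
Theorem~\ref{thm:main} applies and gives $D_p\le C\hbar^2$.

(ii) Write $f^{\init}=n(x)\psi(v)$ with $n=\phi^2$ and $\psi=e^{-|v|^2/2}$. We
first show that $\cV_1(f^{\init})\ne0$. The function $k=|\cdot|^{-2}*\psi$ is
radial and comparable to $\jb v^{-2}$, and $|\nabla k|\le C\jb v^{-2}$. Since
$\nabla k$ and $\nabla\psi$ are parallel, the magnetic part of
$\{nk,n\psi\}_B$ vanishes. By \eqref{eq:V1},
\[
 \psi^{-1}\cV_1(f^{\init})=P_x(v)+n(x)\nabla n(x)\cdot\big(kv+\nabla k\big),
\]
where $P_x$ is a polynomial. Fix $x$ with $n\nabla n\ne0$. The radial vector
field $kv+\nabla k$ tends to zero at infinity. It does not vanish identically,
because $k$ is not a multiple of $\psi$. So the last term is not a polynomial
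in $v$, and $\cV_1(f^{\init})\ne0$.

By \eqref{eq:f1}, for any choice of $f_1^{\init}$ there is $t_0\le T$ such
that $g=f_1(t_0)\ne0$. By H\"older's inequality and Lemma~\ref{lem:schatten},
\[
 0<\norm g_{L^2}^2=\sn2{\Op(g)}^2\le\sn p{\Op(g)}\sn{p'}{\Op(g)}\le C\sn p{\Op(g)}.
\]
For an arbitrary finite-energy solution, apply Theorem~\ref{thm:expansion}
with $N=1$, $p=1$ and $f_1^{\init}=0$. The initial error is at most $D_1$, so
\[
 c\hbar^2\le\hbar^2\sn1{\Op(g)}\le D_1+C(D_1+\hbar^4).
\]
For the solution in (i), take $f_1^{\init}$ from \eqref{eq:prepared} instead.
Then $c\hbar^2\le D_p+C\hbar^4$. Both lower bounds follow for small $\hbar$.
\end{proof}

\appendix

\section{Calculations with the magnetic Weyl quantization}\label{app:calculus}

This appendix derives the symbol form of \eqref{eq:HF}. The composition
formulas are those of the magnetic Weyl calculus \cite{MP,IMP,Lein}. We write
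them in the variables $(q,\eta)$, in which all integrals converge absolutely,
even after multiplication by the Coulomb kernel.

\subsection{Exact formulas}
For $\eps\in[-1,1]$ define
\begin{align*}
 P_\eps&=-i\nabla_\eta-\frac{i\eps}2\nabla_q
 +\eps\int_{-1/2}^{1/2}\big(\tfrac12+\sigma\big)B(q+\sigma\eps\eta)\,\eta\dd\sigma,\\
 (F\star_\eps G)(q,\eta)&=\frac1{(2\pi)^3}\int_{\rr^3}e^{i\Phi_\eps}
 F\big(q+\tfrac\eps2\xi,\zeta\big)\,G\big(q-\tfrac\eps2\zeta,\xi\big)\dd\zeta,
 \qquad\xi=\eta-\zeta,
\end{align*}
where
\[
 \Phi_\eps=\eps\iint_{-1/2\le\sigma_2\le\sigma_1\le1/2}
 \xi\cdot B(q+\eps\sigma_1\xi+\eps\sigma_2\zeta)\,\zeta\dd\sigma_1\dd\sigma_2.
\]
Put also $\kappa(\eta)=(2\pi)^3K(\eta)$ and $V_F=K*F(\cdot,0)$. Then
$\kappa\check g=(\cX g)^\vee$, and \eqref{eq:O} shows that
\begin{equation}\label{eq:symbolW}
 V_{\sfO(F)}=V_F,\qquad h^3\sfX_{\sfO(F)}=\hbar^2\,\sfO(\kappa F).
\end{equation}

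\begin{lemma}\label{lem:exact}
For $F,G\in\Sigma^6$,
\begin{align*}
 \Pi\,\sfO(F)&=\sfO(P_\hbar F),&\sfO(F)\,\Pi&=\sfO(P_{-\hbar}F),\\
 \sfO(F)\,\sfO(G)&=\sfO(F\star_\hbar G),&\sfO(G)\,\sfO(F)&=\sfO(F\star_{-\hbar}G).
\end{align*}
The second line also holds with $\kappa F$ in place of $F$.
\end{lemma}

\begin{proof}
Let $r=x-y$. Differentiating $\Gamma=\int_0^1r\cdot A(y+sr)\dd s$ and
integrating by parts in $s$, we get
\[
 \nabla_x\Gamma=A(x)+\int_0^1sB(y+sr)r\dd s,\qquad
 \nabla_y\Gamma=-A(y)+\int_0^1(1-s)B(y+sr)r\dd s.
\]
The first line follows by applying $-i\hbar\nabla_x-A(x)$ and
$i\hbar\nabla_y-A(y)$ to \eqref{eq:O}, with $s=\frac12+\sigma$ and
$s=\frac12-\sigma$ respectively.

In $\int\sfO(F)(x,z)\,\sfO(G)(z,y)\dd z$ substitute $x-z=\hbar\zeta$ and
$z-y=\hbar\xi$. Stokes' theorem on the triangle with vertices $y,z,x$ gives
$\Gamma(x,z)+\Gamma(z,y)-\Gamma(x,y)=\hbar\Phi_\hbar$. This proves the third
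formula. Exchanging $\xi$ with $\zeta$ and replacing $(\sigma_1,\sigma_2)$ by
$(-\sigma_2,-\sigma_1)$ turns $\Phi_\eps$ into $\Phi_{-\eps}$, because $B$ is
antisymmetric. Hence $G\star_\eps F=F\star_{-\eps}G$, which gives the fourth
formula. The argument applies to $\kappa F$, since
$\kappa(\zeta)\jb\zeta^{-4}$ is integrable.
\end{proof}

Consequently \eqref{eq:Q} holds with
\begin{equation}\label{eq:Qdef}
 \cQ_\hbar=\frac{\mathcal N_\hbar-\mathcal N_{-\hbar}}{i\hbar},\qquad
 \mathcal N_\eps(F)=\tfrac12P_\eps^2F+V_F\big(q+\tfrac\eps2\eta\big)F
 -\eps^2(\kappa F)\star_\eps F.
\end{equation}
In particular $\cQ_\hbar$ is even in $\hbar$.

\subsection{Asymptotic expansion}

\begin{lemma}\label{lem:symbol}
Let $s,j\ge0$ and $B\in C_b^{s+j}$. Uniformly in $|\eps|\le1$,
\begin{align*}
 |\partial_\eps^jP_\eps F|_s&\le C|F|_{s+j+1},\\
 \big|\partial_\eps^j\big(V_F(q+\tfrac\eps2\eta)G\big)\big|_s&\le C|F|_{s+j}|G|_{s+j},\\
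 |\partial_\eps^j(F\star_\eps G)|_s+|\partial_\eps^j((\kappa F)\star_\eps G)|_s
 &\le C|F|_{s+2j+4}|G|_{s+2j+4}.
\end{align*}
\end{lemma}

\begin{proof}
The derivatives $\partial_\eps^j\partial^\alpha_{q,\eta}$ of the multiplier in
$P_\eps$ are $O(\jb\eta^{j+1})$, which gives the first bound. The second
follows from $\norm{V_F}_{W^{n,\infty}}\le C|F|_n$.

For the third, let $k+|\alpha|\le s$ and $w=\jb\xi\jb\zeta$. We differentiate
under the integral with $\zeta$ fixed, so that no derivative falls on
$\kappa(\zeta)$. We have
$|\partial_\eps^l\partial_{q,\xi}^\beta\Phi_\eps|\le Cw^{1+l}$, and therefore
$|\partial_\eps^l\partial_{q,\xi}^\beta e^{i\Phi_\eps}|\le Cw^{2l+|\beta|}$.
A derivative in $\eps$ falling on $F$ or $G$ produces one derivative of that
function and a factor $O(w)$. Also $\jb\eta\le Cw$. Hence applying
$\jb\eta^k\partial_\eps^j\partial^\alpha_{q,\eta}$ to $e^{i\Phi_\eps}FG$ gives
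a function bounded by
\begin{multline*}
 C\sum_{n_1+n_2\le j+|\alpha|}w^{s+2j-n_1-n_2}
 \big|\nabla^{n_1}F(q+\tfrac\eps2\xi,\zeta)\big|\,
 \big|\nabla^{n_2}G(q-\tfrac\eps2\zeta,\xi)\big|\\
 \le C|F|_{s+2j+4}|G|_{s+2j+4}\jb{q+\tfrac\eps2\xi}^{-4}\jb\xi^{-4}\jb\zeta^{-4}.
\end{multline*}
To conclude, note that $\jb{q+\frac\eps2\xi}^{-4}\jb\xi^{-4}\le C\jb q^{-4}$
and that $(1+\kappa(\zeta))\jb\zeta^{-4}$ is integrable.
\end{proof}

\begin{proposition}\label{prop:consistency}
Let $\cV_0(g)=-v\cdot\nabla_xg-(E_g+Bv)\cdot\nabla_vg$.
\begin{enumerate}
\item[(i)] If $B\in C_b^{16}$ and $g\in\cG^{16}_\lambda$, then
$|\cQ_\hbar(\check g)-\cV_0(g)^\vee|_{10}\le C\hbar^2(1+|\check g|_{16})^2$.
\item[(ii)] If $B\in C_b^\infty$, there are maps $\cV_n:\cG\to\cG$, $n\ge1$,
such that for all $N$ and $s$,
\[
 \Big|\cQ_\hbar(\check g)-\sum_{n=0}^N\hbar^{2n}\cV_n(g)^\vee\Big|_s\le C\hbar^{2N+2},
\]
uniformly on bounded subsets of $\cG$. Each $\cV_n$ is the sum of a continuous
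linear map and a continuous quadratic map, and it preserves real functions.
The map $\cV_1$ is given by \eqref{eq:V1}.
\item[(iii)] If $B\in C_b^\infty$ and $a\in\cG$ is real, there is a real
$a_1\in\cG$ with
$|\check a\star_\hbar\check a-(a^2+\hbar^2a_1)^\vee|_{10}\le C\hbar^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first compute the Taylor coefficients of \eqref{eq:Qdef} in the variables
$(x,v)$, in which $-i\nabla_\eta$ becomes $v$ and $\eta$ becomes $i\nabla_v$.
Left and right multiplications commute, so $P_\hbar$ and $P_{-\hbar}$ commute.
The kinetic part of $\cQ_\hbar$ is thus the scalar product, in this order, of
\begin{align*}
 \frac{P_\hbar+P_{-\hbar}}2&=v-\frac{\hbar^2}{12}\sum_l(\partial_lB)\nabla_v\partial_{v_l}+\cdots,\\
 \frac{P_\hbar-P_{-\hbar}}{i\hbar}&=-\nabla_x+B\nabla_v
 -\frac{\hbar^2}{24}\sum_{k,l}(\partial_k\partial_lB)\nabla_v\partial_{v_k}\partial_{v_l}+\cdots.
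\end{align*}
The direct part is
\[
 -E_g\cdot\nabla_vg+\frac{\hbar^2}{24}\sum_{k,l}
 (\partial_k\partial_lE_g)\cdot\nabla_v\partial_{v_k}\partial_{v_l}g+\cdots.
\]
At $\eps=0$ we have $\partial_\eps\Phi_\eps=\frac12\xi\cdot B\zeta$, so that
\[
 \check g_1\star_0\check g_2=(g_1g_2)^\vee,\qquad
 \partial_\eps(\check g_1\star_\eps\check g_2)|_{\eps=0}=\tfrac i2\{g_1,g_2\}_B^\vee.
\]
The exchange part is therefore $-\hbar^2\{\cX g,g\}_B+\cdots$. Using the
antisymmetry of $B$, we find that the coefficients of $\hbar^0$ and $\hbar^2$
are $\cV_0(g)$ and \eqref{eq:V1}.

(i) Let $F=\check g$, and let $\mathcal D_\eps$ be the sum of the first two
terms of $\mathcal N_\eps(F)$. By Taylor's formula,
\[
 |\cQ_\hbar(F)-\cV_0(g)^\vee|_{10}\le C\hbar^2\sup_{|\eps|\le1}
 \Big(|\partial_\eps^3\mathcal D_\eps|_{10}
 +|\partial_\eps((\kappa F)\star_\eps F)|_{10}\Big).
\]
By Lemma~\ref{lem:symbol}, the supremum is at most
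$C(|F|_{15}+|F|_{13}^2+|F|_{16}^2)$.

(ii) Expand $\mathcal N_\eps$ to order $2N+2$ and bound the remainder by
Lemma~\ref{lem:symbol}. Only odd powers of $\eps$ contribute to $\cQ_\hbar$.
Each coefficient is a finite sum of terms of the forms
\[
 c(x)\,v^\alpha\partial^\beta g,\qquad
 \partial^\alpha(K*\rho_g)\,\partial^\beta g,\qquad
 c(x)\,\partial^\alpha(\cX g)\,\partial^\beta g,
\]
up to constant factors, with $c\in C_b^\infty$. These define continuous maps
on $\cG$, because $g\mapsto K*\rho_g$ and $g\mapsto\cX g$ are continuous from
$\cG$ to $C_b^\infty$. If $g$ is real, the operator \eqref{eq:Q} with
$F=\check g$ is self-adjoint. So $G=\cQ_\hbar(\check g)$ satisfies
$\overline{G(q,-\eta)}=G(q,\eta)$ for every $\hbar$. Its Taylor coefficients
inherit this symmetry, which means that the $\cV_n(g)$ are real.

(iii) The symbol $\check a\star_\eps\check a$ is even in $\eps$ and equals
$(a^2)^\vee$ at $\eps=0$. We expand it to third order and argue as in (ii).
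\end{proof}

\section{Persistence of regularity for the magnetic Hartree--Fock equation}\label{app:HF}

In this appendix $\hbar$ is fixed and constants may depend on it. Let $\brho$
be a finite-energy solution. The Hardy and diamagnetic inequalities give
$\sup_z\sn\infty{K(\cdot-z)\sfm^{-1/2}}\le C$. Apply this to
$V_{\bga}(z)=h^3\Tr(K(\cdot-z)\bga)$, to the Hilbert--Schmidt norm of
$\sfX_{\bga}$, and to $V_{\bga}=\int K(\cdot-z)\rho_{\bga}(z)\dd z$. Together
with \eqref{eq:X1}, this yields
\begin{equation}\label{eq:Wbounded}
 \sn\infty{W_{\bga}}\le C\sn1{\sfm^{1/2}\bga},\qquad
 \sn\infty{W_{\bga}\sfm^{-1}}\le C\sn1\bga;
\end{equation}
compare \cite[Appendix B]{CY}.

\begin{lemma}\label{lem:duhamel}
The Schatten norms of $\brho(t)$ are constant. Suppose that
$\bga\in C([0,t];\cL^1)$ solves
$i\hbar\,\partial_t\bga=[H_{\brho},\bga]+\hbar\,\mathsf S$ in Duhamel's form,
with $\mathsf S\in L^1([0,t];\cL^1)$. Then for $1\le p\le\infty$,
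\[
 \sn p{\bga(t)}\le\sn p{\bga(0)}+\int_0^t\sn p{\mathsf S(s)}\dd s.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Wbounded}, the self-adjoint operators $W_{\brho(t)}$ are
uniformly bounded and strongly continuous in $t$. The Dyson series then
defines a unitary propagator $U(t,s)$ for $H_{\brho}$. Uniqueness for the
linear equation gives $\brho(t)=U(t,0)\brho^{\init}U(t,0)^*$ and
\[
 \bga(t)=U(t,0)\bga(0)U(t,0)^*-i\int_0^tU(t,s)\mathsf S(s)U(t,s)^*\dd s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:persistence}
Let $\brho^{\init}\in\cL^1_A$. Then $\brho\in C(I;\cL^1_A)$, where either
$I=[0,T]$, or $I=[0,T_*)$ with $0<T_*\le T$ and $\wn1{\brho(t)}\to\infty$ as
$t\to T_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:I3} and \eqref{eq:Wbounded},
$\sn\infty{\sfm W_{\bga}\sfm^{-1}}\le C\wn1\bga$. So
$(\bga,\bga')\mapsto i[W_{\bga},\bga']$ is a bounded bilinear map on the
self-adjoint part of $\cL^1_A$. Conjugation by $e^{-it\Pi^2/(2\hbar)}$ is a
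strongly continuous group of isometries of this space. The contraction
principle gives a maximal solution $\brho'$ in $\cL^1_A$ with datum
$\brho^{\init}$, whose norm blows up if its lifespan is finite. The difference
$\bga=\brho-\brho'$ solves
$i\hbar\,\partial_t\bga=[H_{\brho},\bga]+[W_{\bga},\brho']$. By
\eqref{eq:Wbounded},
$\sn1{[W_{\bga},\brho']}\le C\sn1\bga\wn1{\brho'}$. Lemma~\ref{lem:duhamel}
and Gr\"onwall's lemma give $\bga=0$.
\end{proof}

\section{Existence and uniqueness of strong solutions}\label{app:VP}

We complete the proof of Theorem~\ref{thm:regularity}. If $f$ and $f'$ are
strong solutions, then $f-f'$ is transported by the measure-preserving flow of
$f'$, with source $-E_{f-f'}\cdot\nabla_vf$. Since $|\nabla K|*\jb\cdot^{-4}$
is bounded, the $L^1$ norm of the source is at most $C\norm{f-f'}_{L^1}$.
Uniqueness follows from Gr\"onwall's lemma.

For existence, let $B_n$ be mollifications of $B$. Mollification increases
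neither $b$ nor the $C^m_b$ norm. By truncation and mollification choose
$0\le f_n^{\init}\in C_c^\infty(\Xi)$, bounded in $\cG^m_\lambda$ and
converging uniformly to $f^{\init}$. The usual iteration \cite{Rein} gives a
smooth compactly supported solution $f_n$, which continues as long as its
velocity support stays bounded. The force $B_nv$ does not affect that
argument, since it is smooth, divergence free and leaves $|v|$ unchanged; see
also \cite{Knopf} and \cite[Appendix C]{CY}. By
Proposition~\ref{prop:moments}, $f_n$ exists on $[0,T]$. By the estimate of
Section~\ref{sec:classical}, it is bounded in $\cG^m_{\lambda'}$ uniformly in
$n$ and $t$.

The $f_n$ are thus uniformly Lipschitz in $(t,x,v)$ and decay uniformly, and
the fields $E_{f_n}$ are uniformly bounded in the H\"older space $C^{m,1/2}$.
Along a subsequence $f_n\to f$ uniformly. By dominated convergence and
interpolation, $E_{f_n}\to E_f$ in $C([0,T];C^m_b)$. The characteristics
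converge, so $f(t)=f^{\init}\circ Z_{0,t}$ with the flow of $E_f$ and $B$.
Hence $f$ is a $C^1$ solution of \eqref{eq:VP}, and Lemma~\ref{lem:flow} gives
the stated bound.

\end{document}
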